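\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[The number of variables in a Maurer--Cartan form]{On the number of variables in a Maurer--Cartan form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maurer--Cartan equation, Lie superalgebras, $Q$-manifolds, real homotopy theory, decomposable forms, singular foliations}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
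\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\begin{abstract}
We obtain a global normal form for inhomogeneous solutions of the
Maurer--Cartan equation. Consider a real $Q$-manifold of finite type
with coordinates of weights $\ge 2$ and with no cohomology above degree
$d$. Every Maurer--Cartan form with values in it, on a manifold of any
dimension, is gauge-equivalent to a form depending on at most $d+1$
variables: a local pull-back from $\R^{d+1}$ away from its zeros of
infinite order. No rationality of the periods is assumed.

In particular, a real de Rham class of positive degree contains a smooth
decomposable form if and only if its square is zero; in odd degrees
there is no condition at all. This is false for piecewise polynomial
forms, and the representative cannot be chosen differentiably in the
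class. The proof uses infinite sums of solutions.
\end{abstract}
\maketitle

\section{Introduction}

A closed form of positive degree is locally exact, so the addition of an
exact form makes it vanish near any given point. Voronov~\cite{Vor}
proved the non-Abelian counterpart of this fact for inhomogeneous odd
forms with values in a Lie superalgebra $\g$. On a contractible domain,
a solution of
\begin{equation}\label{eq.mc}
    d\omega+\omega^2=0
\end{equation}
is gauge-equivalent to a constant. One may say that, locally, a solution
needs no variables at all. On a general manifold $M$ the periods of
$\omega$ prevent such a reduction, and one can ask how many variables
are then needed. Is there a bound that depends on $\g$ alone, and not on
$\dim M$?

We show that there is such a bound, and that it is given by the
cohomology of $\g$. Let $\g=\g^{-1}\oplus\g^{-2}\oplus\cdots$ be a real
graded Lie superalgebra with finite-dimensional components, so that a
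form $\omega$ of total weight $1$ is the sum of a $2$-form, a $3$-form,
and so on. Suppose that the Chevalley--Eilenberg cohomology of $\g$
vanishes in total degrees greater than $d$. Then every solution of
\eqref{eq.mc} can be written, on the whole of $M$, as
\begin{equation}\label{eq.normal}
    \omega=g\,\omega' g^{-1}-dg\,g^{-1},
\end{equation}
where near each point the solution $\omega'$ is a pull-back from
$\R^{d+1}$, unless it vanishes at that point to infinite order. The same
holds for $L_\infty$-algebras, i.e., for $Q$-manifolds with coordinates
of weights $\ge2$. The bound cannot be lowered by more than one.

The statement has content already for one-dimensional $\g$. It says
there that \emph{every real cohomology class of odd degree $n$ contains a
smooth decomposable form}. Such a form is $df_1\wedge\dots\wedge df_n$
near each point where it is non-zero, so it is the transverse volume of
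a singular foliation. A class of even degree contains such a form exactly
when its square is zero. Similarly, a class $a\in H^2(M,\R)$ contains a
form of rank $\le2k$ exactly when $a^{k+1}=0$.

The difficulty lies in the word `real'. For rational periods on a compact
manifold, statements of this kind come from classical homotopy theory.
For example, by Serre's theorem a rational class of odd degree $n$ is a
multiple of a class pulled back from $S^n$. Now take $M=S^3\times S^3$
with the standard generators $u,v\in H^3$, and the class $u+sv$. For
irrational $s$ it is not pulled back from any complex of dimension less
than six. For transcendental $s$ it has no piecewise polynomial
decomposable representative. Moreover, decomposable representatives can
never depend differentiably on $s$ (Proposition~\ref{prop.rigid}). Nevertheless,
a smooth one exists for every $s$.

The source of the trouble is that the homology of the space of solutions
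involves the tensor powers $\R\otimes_\QQ\dots\otimes_\QQ\R$, while the
cohomology of $\g$ sees only $\R$. In Section~\ref{sec.sums} we show
that rapidly decreasing sequences of smooth solutions can be summed, and
that an obstruction theory admitting such sums cannot tell these tensor
powers from $\R$. The main theorem is deduced in Section~\ref{sec.main}.
Section~\ref{sec.ex} contains examples, and in the last section we
compare the result with earlier work and say what is left open.

\section{`Infinite sums' and a tensor product formula}\label{sec.sums}

Let $A$ be the algebra of functions on a graded manifold with
coordinates $x^a$ of weights $\ge2$, finitely many of each weight, and
let $Q$ be a homological vector field of weight $1$. Parity is weight
modulo $2$. Thus $(A,Q)$ is a free graded commutative differential
algebra over $\R$. A \emph{Maurer--Cartan form} on a manifold $M$ is a
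morphism of differential graded algebras $\omega\colon A\to\Omega(M)$,
i.e., a collection of forms $\omega^a$ with
\[
    d\omega^a=Q^a(\omega).
\]
For the Chevalley--Eilenberg algebra of $\g$ this is equation
\eqref{eq.mc}. Two Maurer--Cartan forms are \emph{homotopic} if they are
the restrictions to $t=0$ and $t=1$ of such a form $\omega_0+dt\,\omega_1$
on $M\times\R$. A homotopy is the flow of an infinitesimal gauge
transformation,
\[
   \frac{\partial\omega_0^a}{\partial t}
   =d\omega_1^a+\omega_1^b\,\frac{\partial Q^a}{\partial x^b}(\omega_0),
\]
and we use `homotopic' and `gauge-equivalent' as synonyms. For a Lie
superalgebra this agrees with the relation \eqref{eq.normal}, by
\cite[Theorem~5.2]{Vor}.

We say that $\omega$ \emph{depends on at most $r$ variables} if at each
point of $M$ one of the following holds:
\begin{enumerate}
\item in a neighborhood of the point, $\omega=f^*\eta$, where $f$ is a
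smooth map to an open subset of $\R^r$ and $\eta$ is a Maurer--Cartan
form on this subset;
\item all the $\omega^a$ vanish at the point to infinite order.
\end{enumerate}
This property is local and is preserved by all pull-backs. Fix $r$.

We shall work with families of forms. An \emph{index set} is a finite or
countable set $T$ with a function $j\colon T\to\N=\{1,2,\dots\}$, called
the \emph{level}. Index sets and level-preserving maps make a category
$\cC$. The product $T\times T'$ in $\cC$ is the fiber product over $\N$.
Let $\sigma T$ be the set $T$ with the level $j+1$. We denote by $\cD$
the larger category in which a morphism $T\to T'$ is a pair consisting of an
integer $k\ge0$ and a morphism $\sigma^kT\to T'$ of $\cC$. A presheaf on
$\cD$ is the same as a presheaf $X$ on $\cC$ with a natural map
$X(\sigma T)\to X(T)$. For all the presheaves that we introduce,
$X(\sigma T)=X(T)$ and this map is the identity.

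A family $(\omega_t)_{t\in T}$ of Maurer--Cartan forms on $M$ is
\emph{rapid} if, for all $a$ and $N$, the forms $j(t)^N\omega^a_t$ are
bounded uniformly in $t$, with each of their derivatives, on every
compact set. Rapid families make a sheaf on the category of manifolds.
Let $\cY(T)$ be the simplicial set of its sections over the affine
simplices $\Delta^p\cong\R^p$. Let
\[
   \cF(T)\subset\cY(T)
\]
consist of the families all of whose members depend on at most $r$
variables. These are presheaves of simplicial sets on $\cD$. They take
finite disjoint unions to products. Each of the simplicial sets has a
single $0$-simplex and a single $1$-simplex, hence is simply connected.

We shall use the following fact \cite[Proposition~2.17 and
Appendix~A.1]{MW}. For a sheaf of sets on the category of manifolds, the
homotopy (concordance) classes of sections over $M$ are in a natural
bijection with the homotopy classes of maps from $M$ to the realization
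of the associated simplicial set. The same is true relative to a
constant germ along a closed subset. In particular, the elements of
$\pi_k\cY(T)$ and $\pi_k\cF(T)$ are homotopy classes of rapid families on
$\R^k$ with a common compact support. The sum of two classes is
represented by the sum of two families whose supports are separated by a
hyperplane.

Call a presheaf $\Lambda$ of Abelian groups \emph{additive} if it takes
finite disjoint unions to products. We write an element of $\Lambda(T)$ as
$c(t)$, and pull-backs as substitutions. By additivity, elements can be
extended by zero from subsets. An \emph{interval} is an index set
\[
   J=\{(j,m)\mid j\in\N,\ 0\le m<L(j)\},
\]
where $L(j)\ge0$ are integers with $L(j)=O(j)$. Consider two conditions
on an additive presheaf $\Lambda$.
\begin{itemize}
\item[(A)] For every $T$ and every interval $J$, the operator $1-S$ is
bijective on $\Lambda(T\times J)$. Here $(Sc)(t,m)=c(t,m+1)$, which is
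understood as zero for $m=L-1$.
\item[(B)] For every finite or countable set $P$, the operator $1-S$ is
bijective on $\Lambda(P\times\N)$. Here the level is the second
coordinate and $(Sc)(p,j)=c(p,j+1)$.
\end{itemize}
Condition (A) makes sense on $\cC$, while (B) refers to $\cD$. An
additive presheaf on $\cD$ satisfying both will be called
\emph{summable}.

\begin{prop}\label{prop.sum}
The presheaves $\pi_k\cY$ and $\pi_k\cF$ for $k\ge2$, and
$\pi_k(\cY,\cF)$ for $k\ge3$, are summable.
\end{prop}

\begin{proof}
The relative case follows from the other two by the five lemma. We
treat $\cY$ and $\cF$ together, and begin with (B).

Let $h$ be a diffeomorphism of $\R^k$ that changes only the first
coordinate, by an increasing function equal to $x_1/(1+x_1)$ on $[0,1]$.
It is isotopic to the identity. Its power $h^i$ takes the slab
$\frac12<x_1<1$ to the slab $\frac1{i+2}<x_1<\frac1{i+1}$. On the latter
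slab, each derivative of $h^{-i}\colon x_1\mapsto x_1/(1-ix_1)$ is bounded
by a polynomial in $i$.

Represent a class $c$ by a family $\omega_{p,j}$ supported in a compact
subset of the first slab, and put
\begin{equation}\label{eq.sum}
   (\Sigma\omega)_{p,j}=\sum_{i\ge0}h^i_*\,\omega_{p,j+i}.
\end{equation}
The $i$-th term has $C^l$-norm $O\bigl((i+1)^{N(l)}(j+i)^{-N}\bigr)$ for
every $N$, uniformly in $p$, in each component. Hence the series
converges in $C^\infty$, the sums make a rapid family, and they vanish to
infinite order for $x_1\le0$. Near any point with $x_1>0$ the sum
coincides with one of its terms. So \eqref{eq.sum} is a Maurer--Cartan
form, and it depends on at most $r$ variables if all its terms do.

The same formula applies to homotopies. Thus $\Sigma$ is well defined on
$\pi_k$. It is a homomorphism, because sums in $\pi_k$ may be formed with
supports separated by the hyperplane $x_2=0$. By construction,
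$\Sigma S=S\Sigma$ and $\Sigma\omega=\omega+h_*S\Sigma\omega$. Since $h_*$
acts trivially on $\pi_k$, the operator $\Sigma$ is inverse to $1-S$.

For (A), use $\sum_i h^i_*\omega_{t,m+i}$ in place of \eqref{eq.sum}. Here
$i<L(j)=O(j)$, so the family is again rapid, and the rest of the argument
is unchanged.
\end{proof}

The remainder of this section is algebra. Let $B(T)$ be the ring of
bounded real functions on $T$. For an integer $\alpha\ge0$, consider the
ideal
\[
    I_\alpha(T)=2^{-\alpha j}B(T).
\]
On a one-point index set all these ideals are equal to $\R$. Tensor
products without a subscript are taken over $\Z$.

\begin{thm}\label{thm.tensor}
Let $\Lambda$ be summable and $\alpha\ge1$. Then
\begin{equation}\label{eq.dim}
   \Ext^i_\cD(I_\alpha,\Lambda)=0\quad\text{for } i\ge2,
\end{equation}
and for every $q\ge1$ the multiplication of functions induces an
isomorphism
\begin{equation}\label{eq.tensor}
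\boxed{\ \Ext^*_\cD(I_{q\alpha},\Lambda)\cong
   \Ext^*_\cD(I_\alpha^{\otimes q},\Lambda).\vphantom{\Big|}\ }
\end{equation}
\end{thm}

Some preparation is needed. Additive presheaves are the sheaves for the
topology of finite partitions. Both the sheafification and the inclusion
of sheaves into presheaves are exact for this topology. Hence
$\Ext^*(X,\Lambda)$ with additive $\Lambda$ does not change when $X$ is
sheafified, and it can be computed in either category. In the rest of the
section all presheaves, including tensor products, are tacitly
sheafified. For example, $\Z$ stands for the sheaf of bounded
integer-valued functions.

Let $\Z[T]$ be the free sheaf on an object $T$ of $\cC$. It is projective
and flat. Put $X[T]=X\otimes\Z[T]$ and $\Lambda^T=\Lambda(\,\cdot\times T)$.
Then
\begin{equation}\label{eq.adj}
   \Ext^*_\cC(X[T],\Lambda)=\Ext^*_\cC(X,\Lambda^T).
\end{equation}
Call a non-negatively graded chain complex $X$ on $\cC$
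\emph{negligible} if $\Ext^*_\cC(X,\Lambda)=0$ for all additive $\Lambda$
on $\cC$ satisfying (A). A map with a negligible cone is an
\emph{equivalence}.

\begin{lm}\label{lm.formal}
\emph{(i)} If $X$ is negligible, then so is the derived tensor product
$X\otimes^LX'$, for every sheaf $X'$.

\emph{(ii)} Let $X$ be a complex on $\cD$ with $X\sigma=X$, and let
$\Lambda$ be summable. If $\Ext^i_\cC(X,\Lambda)=0$ for $i\ge i_0$, then
$\Ext^i_\cD(X,\Lambda)=0$ for $i>i_0$. In particular,
$\Ext^*_\cD(X,\Lambda)=0$ if $X$ is negligible.

\emph{(iii)} If a presheaf $X$ on $\cD$ is a functor of the underlying
set alone, then $\Ext^*_\cD(X,\Lambda)=0$ for summable $\Lambda$.
\end{lm}

\begin{proof}
If $\Lambda$ satisfies (A), then so does $\Lambda^T$. By \eqref{eq.adj},
$X[T]$ is negligible together with $X$. Resolving $X'$ by direct sums of
the sheaves $\Z[T]$, we obtain (i).

The restriction from $\cD$ to $\cC$ has the exact left adjoint
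$\operatorname{Ind}X=\bigoplus_{k\ge0}X\sigma^k$. For $X$ on $\cD$ there is
the usual exact sequence
$0\to\operatorname{Ind}(X\sigma)\to\operatorname{Ind}X\to X\to0$. When
$X\sigma=X$, it gives
\[
  \cdots\to\Ext^i_\cD(X,\Lambda)\to\Ext^i_\cC(X,\Lambda)
  \xrightarrow{\,1-\sigma\,}\Ext^i_\cC(X,\Lambda)\to
  \Ext^{i+1}_\cD(X,\Lambda)\to\cdots
\]
This proves (ii). For (iii), resolve $X$ by direct sums of the
presheaves $T\mapsto\Z[\Map(T,P)]$. On $\cC$ such a presheaf is the
projective object $\Z[P\times\N]$. For it the map $1-\sigma$ is the
operator $1-S$ of condition (B), which is bijective.
\end{proof}

For an interval $J$, let $z$ be the endomorphism $[m]\mapsto[m+1]$ of
$\Z[J]$, where $[L]=0$. It induces the operator $S$ of condition (A).

\begin{lm}\label{lm.series}
Let $R$ be a sheaf of commutative rings on $\cC$ and $X$ an $R$-module.
Suppose that either $R(T)=\Map(T,\Z)$ and $\lambda=2$, or $R=B$ and
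$\lambda=\frac12$. Then $1-\lambda z\colon X[J]\to X[J]$ is an
equivalence.
\end{lm}

\begin{proof}
In both cases the function $(j,i)\mapsto\lambda^i$ belongs to $R(J)$. Let
$\Lambda$ satisfy (A), fix a degree $p$, and put
$E(T)=\Ext^p_\cC(X[T],\Lambda)$. This is an additive presheaf of
$R$-modules. It satisfies (A) by \eqref{eq.adj}, because $1-S$ is an
automorphism of $\Lambda^J$. We must show that $1-\lambda S$ is bijective
on $E(J)$.

Denote the coordinates on $J\times J$ by $(m,i)$, and the two shifts by
$S_m$ and $S_i$. For $c\in E(J)$ put
\[
   \tilde c(m,i)=\lambda^i c(m+i),\qquad
   Gc=\bigl((1-S_i)^{-1}\tilde c\,\bigr)\big|_{i=0},
\]
where $c(m+i)$ is zero for $m+i\ge L$. We have
\[
   \widetilde{(1-\lambda S)c}=(1-\lambda S_m)\tilde c=(1-S_i)\tilde c .
\]
Since $\lambda S_m$ commutes with $S_i$, both $G(1-\lambda S)c$ and
$(1-\lambda S)Gc$ are equal to $\tilde c|_{i=0}=c$.
\end{proof}

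\begin{proof}[Proof of Theorem~\ref{thm.tensor}]
Let $J$ be the interval with $L(j)=\alpha j$. Consider on $\cC$ the
complex of `binary digits'
\[
    W=\bigl(\Z[J]\xrightarrow{\,1-2z\,}\Z[J]\bigr),
\]
placed in degrees $1$ and $0$. We claim that the maps
\begin{equation}\label{eq.digits}
    W\longrightarrow W\otimes B\longrightarrow B/I_\alpha,
\end{equation}
where the second is $[m]\otimes b\mapsto2^{-m}b$, are equivalences.

The quotient $B/\Z$ is the sheaf of \emph{all} functions $T\to\R/\Z$. It is
therefore a module over $\Map(T,\Z)$. By Lemma~\ref{lm.series},
\begin{equation}\label{eq.circle}
    W\otimes(B/\Z)\quad\text{is negligible.}
\end{equation}
This settles the first map in \eqref{eq.digits}.

For the second, resolve $B/I_\alpha$ by the complex $2^{-L}\colon B\to B$.
Map $W\otimes B$ onto it by $[m]\mapsto2^{-m}$ in degree $0$, and by
$[L-1]\mapsto2$, $[m]\mapsto0$ for $m<L-1$, in degree $1$. Let $J'$ be the
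interval of length $L-1$. The kernel in degree $1$ is $B[J']$. The kernel
in degree $0$ is also identified with $B[J']$, if we discard the
coefficient of $[0]$ and rename $[m+1]$ as $[m]$. The differential of the
kernel then becomes $[m]\mapsto-2[m]+[m-1]$, where $[-1]=0$. After
reversing the interval, this is $-2(1-\frac12z)$. So the kernel is
negligible by Lemma~\ref{lm.series}, and the claim is proved.

As $W$ is a complex of projective objects,
$\Ext^i_\cC(B/I_\alpha,\Lambda)=0$ for $i\ge2$. By
Lemma~\ref{lm.formal}(ii), $\Ext^i_\cD(B/I_\alpha,\Lambda)=0$ for $i\ge3$.
By Lemma~\ref{lm.formal}(iii), $\Ext^*_\cD(B,\Lambda)=0$. The long exact
sequence gives \eqref{eq.dim}.

Next, \eqref{eq.digits}, \eqref{eq.circle} and Lemma~\ref{lm.formal}(i) show
that $(B/I_\alpha)\otimes^L(B/\Z)$ is negligible. The sheaf $B$ is
torsion-free, hence flat. So $b\mapsto b\otimes1$ is an equivalence
$B/I_\alpha\to(B/I_\alpha)\otimes B$. Multiplication is left inverse to
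it, hence is an equivalence too. By iteration, so is
\begin{equation}\label{eq.mult}
    (B/I_\alpha)\otimes B^{\otimes(q-1)}\longrightarrow B/I_\alpha .
\end{equation}
Now consider on $\cD$ the multiplication maps
\[
   \mu_i\colon I_\alpha^{\otimes i}\otimes B^{\otimes(q-i)}
   \longrightarrow I_{i\alpha},\qquad 0\le i\le q .
\]
Each $\mu_{i+1}$ is a restriction of $\mu_i$, and the induced map of the
quotients is
\[
   I_\alpha^{\otimes i}\otimes(B/I_\alpha)\otimes B^{\otimes(q-i-1)}
   \longrightarrow I_{i\alpha}/I_{(i+1)\alpha}.
\]
On $\cC$, multiplication by $2^{\alpha j}$ identifies $I_\alpha$ with $B$,
and this map with \eqref{eq.mult}. By Lemma~\ref{lm.formal}(ii), it
induces an isomorphism on $\Ext^*_\cD(\,\cdot\,,\Lambda)$. So does
$\mu_0$, since both groups are zero by Lemma~\ref{lm.formal}(iii). By
induction, so does $\mu_q$, and this is \eqref{eq.tensor}.
\end{proof}

\section{Reduction of the number of variables}\label{sec.main}

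Suppose from now on that $H^k(A,Q)=0$ for $k>d$, where $d\ge2$, and take
$r=d+1$.

The algebra $A$ is the tensor product of a minimal algebra, in which $Q$
has no linear part, and a contractible algebra with generators $u$ and
$Qu$ \cite[Theorem~14.9]{FHT}. Multiplying the images of the generators
$u$ by $t$ gives a homotopy from any Maurer--Cartan form to one that
vanishes on the generators of the second factor. We may therefore assume
that $A$ is minimal.

Let $V$ be the graded dual of the span of the coordinates. The field $Q$
makes $V$ a (shifted) $L_\infty$-algebra, concentrated in degrees $\ge2$.
Its reduced Chevalley--Eilenberg chain complex
\[
    K=\bigoplus_{q\ge1}\Sym^q_\R V
\]
is dual to the positive part of $A$, so $H_k(K)=0$ for $k>d$.

We need the following form of Sullivan's theorem. Let $U$ be a minimal
shifted $L_\infty$-algebra over $\QQ$ in degrees $\ge2$, and let
$\langle U\rangle$ be the simplicial set of polynomial Maurer--Cartan
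forms on simplices with values in $U$. Then integration over simplices is
a natural quasi-isomorphism
\begin{equation}\label{eq.sullivan}
   \tilde C_*(\langle U\rangle;\Z)\longrightarrow
   \bigoplus_{q\ge1}\Sym^q_\QQ U .
\end{equation}
For $U$ of finite type see \cite[\S8]{Sul} and \cite[Theorem~17.10]{FHT};
the space $\langle U\rangle$ is then simply connected and rational. The
general case follows by passing to a filtered union, because the brackets
raise degree and so finitely generated subalgebras are of finite type.

Apply this to $U=V\otimes_\R I_\alpha(T)$, \emph{regarded over} $\QQ$, and
put
\[
   \cY_\alpha(T)=\langle V\otimes_\R I_\alpha(T)\rangle,\qquad\alpha\ge1 .
\]
A polynomial form with coefficients in $I_\alpha(T)$ is a rapid family.
Thus we have a decreasing sequence of presheaves on $\cD$,
\[
   \cY\supset\cY_1\supset\cY_2\supset\cdots .
\]
On a one-point index set $*$, each $\cY_\alpha(*)$ is the simplicial set of
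all real polynomial solutions, and $\cY(*)$ is that of all smooth
solutions. The inclusion $\cY_\alpha(*)\to\cY(*)$ is a weak equivalence.
Indeed, both are towers of fibrations indexed by the weight $k$. Their
fibers are the simplicial groups of closed $V_k$-valued $k$-forms,
polynomial or smooth, and integration identifies both with $K(V_k,k)$.

For a presheaf $\Lambda$ on $\cD$, write
$H^k(\cY_\alpha,\Lambda)=\Ext^k_\cD(C_*(\cY_\alpha;\Z),\Lambda)$.

\begin{lm}\label{lm.vanish}
Let $\Lambda$ be summable, $k\ge d+2$, and $\beta\ge(k+1)\alpha$. Then the
restriction $H^k(\cY_\alpha,\Lambda)\to H^k(\cY_\beta,\Lambda)$ is zero.
\end{lm}

\begin{proof}
We may use reduced chains, by Lemma~\ref{lm.formal}(iii) for the constant
presheaf. The differential of $K$ lowers $q$, so
\[
    K_\alpha=\bigoplus_{q\ge1}\Sym^q_\R V\otimes_\R I_{q\alpha}
\]
is a subcomplex of $K\otimes_\R B$. By \eqref{eq.sullivan} and
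multiplication we obtain chain maps
\[
   \tilde C_*(\cY_\alpha;\Z)\longrightarrow
   \bigoplus_{q\ge1}\Sym^q_\QQ(V\otimes_\R I_\alpha)\longrightarrow K_\alpha,
\]
compatible with the change of $\alpha$. The first is a quasi-isomorphism.
The second respects the filtration by $q$, which is finite in each
degree. Let $V_\QQ$ be the rational span of a homogeneous basis of $V$.
On the $q$-th graded piece the second map is obtained from
\[
   V_\QQ^{\otimes q}\otimes I_\alpha^{\otimes q}\longrightarrow
   V_\QQ^{\otimes q}\otimes I_{q\alpha}
\]
by taking coinvariants of the symmetric group. In characteristic zero this
is a direct summand. Hence, by \eqref{eq.tensor},
\[
   H^k(\cY_\alpha,\Lambda)\cong\Ext^k_\cD(K_\alpha,\Lambda).
\]

This group depends only on the terms of $K_\alpha$ of degrees $\le k+1$. In
those degrees $q\le k+1$, and therefore
\[
   K_\beta\subset K\otimes_\R I_\beta\subset K_\alpha .
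\]
So the restriction factors through $\Ext^k_\cD(K\otimes_\R I_\beta,\Lambda)$.
The complex of vector spaces $K$ is homotopy equivalent to its homology.
The last group is thus a finite sum of groups
$\Ext^{k-i}_\cD(I_\beta,\Lambda)$ with $i\le d$. They vanish by
\eqref{eq.dim}.
\end{proof}

Now consider the inclusion $\cF\to\cY$. A Maurer--Cartan form on a simplex
of dimension $\le d+1$ certainly depends on at most $d+1$ variables. So
$\cF(T)$ contains the $(d+1)$-skeleton of $\cY(T)$, and
\[
   \Lambda_k:=\pi_k(\cY,\cF)=0\quad\text{for }k\le d+1 .
\]
For $k\ge d+2$ the presheaves $\Lambda_k$ are summable by
Proposition~\ref{prop.sum}. Take the functorial Moore--Postnikov tower
\[
   \cF\to\cdots\to\cZ_k\to\cZ_{k-1}\to\cdots\to\cZ_{d+1}=\cY .
\]
Here $\cF\to\cZ_k$ is $k$-connected, and the fiber of
$\cZ_k\to\cZ_{k-1}$ is $K(\Lambda_k,k-1)$. All the spaces are pointed and
simply connected, so the coefficients are untwisted. By the obstruction
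theory for diagrams \cite{DK}, a morphism $\cY_\alpha\to\cZ_{k-1}$ in the
homotopy category of presheaves lifts to $\cZ_k$ if and only if a class in
$H^k(\cY_\alpha,\Lambda_k)$, natural in the source, vanishes. By
Lemma~\ref{lm.vanish}, this class dies on $\cY_\beta$ for large $\beta$.

Starting from the inclusion $\cY_1\to\cY$, we conclude by induction that for
every $k$ there is an $\alpha$ such that the inclusion $\cY_\alpha\to\cY$
lifts to $\cZ_k$. Evaluate at a one-point index set. The inclusion becomes
a weak equivalence, whatever $\alpha$ is. Hence $\cZ_k(*)\to\cY(*)$ has a
section up to homotopy. Therefore every map from a complex of dimension
$\le k$ to $\cY(*)$ is homotopic to a map into $\cF(*)$.

Finally, $\cY(*)$ and $\cF(*)$ are the simplicial sets associated with the
sheaf of all Maurer--Cartan forms and with its subsheaf of forms depending
on at most $d+1$ variables. Take $k\ge\dim M$ and apply the result of
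\cite{MW} quoted in Section~\ref{sec.sums}. This gives our main theorem.

\begin{thm}[Reduction of variables]\label{thm.main}
Let $(A,Q)$ be the algebra of functions on a real graded $Q$-manifold with
coordinates of weights $\ge2$, finitely many of each weight. Suppose that
$H^k(A,Q)=0$ for $k>d$, where $d\ge2$. Then, on any manifold $M$, every
Maurer--Cartan form $A\to\Omega(M)$ is gauge-equivalent to a smooth
Maurer--Cartan form depending on at most $d+1$ variables.
\end{thm}

\begin{cor}\label{cor.rank}
The gauge can be chosen so that at each point $x\in M$ all the forms in
the image of $A$ lie in the exterior algebra of one subspace of $T_x^*M$ of
dimension $\le d+1$. In particular, every element of $A$ of weight greater
than $d+1$ is sent to the zero form.
\end{cor}

\begin{proof}
Where $\omega=f^*\eta$, take the image of the transpose of $d_xf$. At a zero
of $\omega$, take the zero subspace.
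\end{proof}

\begin{rem}\label{rem.sharp}
If $H^d(A,Q)\to H^d(M,\R)$ is not zero, then no gauge reduces the number of
variables below $d$. This happens, for instance, for the minimal model of a
closed simply connected manifold $M$ of dimension $d$.
\end{rem}

\section{Examples}\label{sec.ex}

A form is called \emph{decomposable} if its value at each point is a
product of covectors, possibly zero.

\begin{ex}[Odd classes]\label{ex.odd}
Let $A$ have one coordinate, of odd weight $n\ge3$, and let $Q=0$. A
Maurer--Cartan form is a closed $n$-form, gauge equivalence is cohomology,
and $d=n$. Every $n$-covector on a space of dimension $n+1$ is
decomposable. By Corollary~\ref{cor.rank}, \emph{every class in $H^n(M,\R)$
contains a smooth decomposable form}.

Where a closed decomposable form is not zero, its kernel is an integrable
distribution of codimension $n$, and the form is an invariant transverse
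volume. Thus every real class of odd degree is the class of a singular
measured foliation.
\end{ex}

\begin{ex}[Even classes]\label{ex.even}
Let $A$ have coordinates $x$ and $y$ of weights $n$ and $(k+1)n-1$, where
$n\ge2$ is even and $k\ge1$, and let
\[
    Q=x^{k+1}\frac{\partial}{\partial y}.
\]
The cohomology is $\R[x]/(x^{k+1})$, so $d=kn$. A Maurer--Cartan form is a
pair $(\omega,\theta)$ with $d\omega=0$ and $d\theta=\omega^{k+1}$. Any
representative of a class $a\in H^n(M,\R)$ with $a^{k+1}=0$ extends to such
a pair. Since $(k+1)n>d+1$, we obtain that \emph{if $a^{k+1}=0$, then $a$
contains a smooth form with $\omega^{k+1}=0$ identically}.

For $n=2$ this is a closed $2$-form of rank $\le2k$ everywhere. For $k=1$ the
form $\omega$ is decomposable, as in the previous example. If moreover
$n\ge4$, then $\theta=0$ in the same gauge. For instance, every solution of
the flux equations $dG_4=0$, $dG_7=G_4\wedge G_4$ is gauge-equivalent to one
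in which $G_7=0$ and $G_4$ is decomposable.
\end{ex}

A decomposable form of positive degree has zero square, and every $1$-form
is decomposable. So the two examples combine into a criterion.

\begin{cor}\label{cor.dec}
On any manifold, a real cohomology class $a$ of positive degree contains a
smooth decomposable form if and only if $a^2=0$.
\end{cor}

\begin{ex}[Free Lie superalgebras]
Let $\g$ be the free graded Lie superalgebra on finitely many generators of
weight $1-n$, where $n\ge2$. A solution of \eqref{eq.mc} has components of
degrees $n$, $2n-1$, $3n-2$, and so on. They are closed $n$-forms, primitives
of their products, and primitives of all the higher Massey products. The
reduced cohomology of $\g$ lies in total degree $n$. In the gauge of
Theorem~\ref{thm.main} the square of the solution vanishes, since it has
degree $\ge2n>n+1$. Hence on every manifold
\[
    \omega=gCg^{-1}-dg\,g^{-1},\qquad dC=0,\qquad C^2=0 .
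\]
This is a global version of the local normal form of \cite{Vor}, with a
closed form $C$ in the place of a constant.
\end{ex}

The next statement shows that the simplest of these results cannot be
reached by cellular approximation, by polynomial formulas, or by an implicit
function theorem.

\begin{prop}\label{prop.rigid}
Let $n\ge3$ be odd, let $M=S^n\times S^n$, and let $a_s=u+sv$, where $u$ and
$v$ are the standard generators of $H^n(M,\Z)$.

\emph{(i)} If $s$ is irrational, then $a_s$ is not pulled back from a complex
of dimension less than $2n$.

\emph{(ii)} If $s$ is transcendental, then $a_s$ contains no decomposable
piecewise polynomial form, for any triangulation of $M$.

\emph{(iii)} Fix a Riemannian metric on $M$. Smooth decomposable forms
$\omega\in a_s$ and $\omega'\in a_{s'}$ satisfy
\[
   \|\omega-\omega'\|_{L^2}\ge|s-s'|^{1/2}.
\]
\end{prop}

\begin{proof}
(i) The complex may be assumed finite. The image of its real cohomology is
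spanned by rational classes. If it contains $a_s$, then it contains $u$, $v$
and $uv\ne0$.

(ii) Choose a derivation $\delta$ of the field $\R$ with $\delta s=1$, and
apply it to the coefficients of a piecewise polynomial form $\omega\in a_s$,
written in barycentric coordinates. It commutes with $d$, with restriction
to faces, and with integration over simplices. So $\delta\omega$ is closed
and represents $v$. At a point with rational coordinates, $\delta$ also
commutes with evaluation. If $\omega=e_1\wedge\dots\wedge e_n$ there, then
$\delta\omega=\sum_i e_1\wedge\dots\wedge\delta e_i\wedge\dots\wedge e_n$,
and $\omega\wedge\delta\omega=0$. Such points are dense. For decomposable
$\omega$ we would get $a_sv=0$, whereas $a_sv=uv$.

(iii) At a point where $\omega$ and $\omega'$ are non-zero, let
$\vartheta_1,\dots,\vartheta_n$ be the principal angles between the
corresponding $n$-planes. Then
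\[
  |\omega\wedge\omega'|=|\omega|\,|\omega'|\prod_i\sin\vartheta_i,\qquad
  |\langle\omega,\omega'\rangle|=|\omega|\,|\omega'|\prod_i\cos\vartheta_i .
\]
The second formula shows that $|\omega-\omega'|$ is at least
$|\omega|\sin\vartheta_1$ and at least $|\omega'|\sin\vartheta_2$. Hence
$|\omega\wedge\omega'|\le|\omega-\omega'|^2$ everywhere. It remains to
integrate, using $\bigl|\int_M\omega\wedge\omega'\bigr|=|s-s'|$.
\end{proof}

\section{Discussion}

We have shown that the number of variables needed for a Maurer--Cartan form
is bounded, uniformly in the manifold, by one more than the top degree of the
cohomology of the target (Theorem~\ref{thm.main}). The proof has a geometric
part, the summation of solutions (Proposition~\ref{prop.sum}), and an
algebraic part, the tensor product formula (Theorem~\ref{thm.tensor}). The
second part knows nothing about differential forms and applies to any
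obstruction problem with summable coefficients.

The local theory of inhomogeneous solutions, and the identification of
homotopy with gauge equivalence for them, are due to Voronov~\cite{Vor}. In
the nilpotent algebraic setting this identification goes back to Schlessinger
and Stasheff~\cite{SS}. The simplicial set of solutions is Sullivan's
realization~\cite{Sul}. Over $\QQ$ its cohomology is $H^*(A,Q)$, and a bound
such as ours follows from ordinary obstruction theory. Over $\R$ its
cohomology is much larger. Brown and Szczarba~\cite{BS} recover $H^*(A,Q)$
as \emph{continuous} cohomology with real coefficients. That does not suffice
here, because the obstruction groups $\pi_k(\cY,\cF)$ are not known to be
topological vector spaces. Lemma~\ref{lm.vanish} plays the role of their
theorem for such coefficients.

The closest geometric results known to us are of two kinds. Berdnikov and
Manin~\cite{BM} study the spaces whose real cohomology ring is realized by
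forms satisfying its relations pointwise; see also~\cite{BGM}. Their forms
are flat in the sense of Whitney, with bounded measurable coefficients, and
arise as weak limits of rescaled pull-backs. Mu\~noz and
P\'erez-Marco~\cite{MP} realize every real homology class by an immersed
measured solenoid, whose leaves are allowed to cross.
Corollary~\ref{cor.dec} gives smooth forms and disjoint leaves, at the price
of a singular set.

Two ideas in the proof come from elsewhere. Infinite repetition on shrinking
domains is the device of Mather~\cite{Mat}, developed for differentiable
maps by Tsuboi~\cite{Tsu}. Expressing summability as the invertibility of
$1-S$, and presenting real numbers as series in $z$ modulo $1-2z$, is
borrowed from the theory of solid and liquid modules of Clausen and
Scholze~\cite{CS}. We use none of their results. The distinction between
$\R\otimes_\QQ\R$ and $\R$ is also the origin of Morita's discontinuous
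invariants of foliations~\cite{Mor,KM}.

Three things are not proved here. First, we do not know whether $d+1$ can
always be replaced by $d$; compare Remark~\ref{rem.sharp}. Second, we have no
local description of our forms at their zeros of infinite order, where the
infinite sums accumulate. In particular, Corollary~\ref{cor.dec} does not
assert that the class comes from a volume-preserving Haefliger structure.
Third, coordinates of weight $1$ are excluded. With them the fundamental
group of the space of solutions acts on the obstruction groups, and
Theorem~\ref{thm.tensor} says nothing about twisted coefficients. Thus the
method does not reach Lie algebras of vector fields, for which the comparison
of $H^*(A,Q)$ with the topology of the space of solutions is the classical
problem on characteristic classes of foliations.

\end{document}
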